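\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Real zeros of Epstein zeta functions of orthogonal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the real zeros of Epstein zeta functions in the critical interval $(0,n/2)$. Lim and Teo conjectured in 2008 that, for the lattice $\Z^n$ with $n\geq10$, the part of this interval on which the zeta function is positive is connected. We prove their conjecture in a stronger form: for every orthogonal lattice of dimension $n\geq10$ there are exactly two zeros in $(0,n/2)$, and both are simple. For the cubic lattice we let the dimension be a real number and prove that there is a single critical dimension, lying between $9$ and $10$. Below it there is no zero in the critical interval, and above it there are two. We also obtain exactly two zeros for an arbitrary lattice of unit covolume and dimension $n\geq4$, provided that the lattice and its dual each contain a nonzero vector of squared length at most $n/(4\pi e)$. Finally, we show that the smaller zero of the cubic lattice is asymptotic to one quarter of the volume of the unit ball.
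\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $L\subset\R^n$ be a lattice of unit covolume, and let $L^*$ be its dual. The zeta function of $L$, introduced by Epstein \cite{Epstein}, and the theta function of $L$ are
\[
\zeta_L(s)=\sum_{v\in L\setminus\{0\}}|v|^{-2s},\quad \Re(s)>\frac n2,
\qquad
\Theta_L(t)=\sum_{v\in L}e^{-\pi t|v|^2},\quad t>0.
\]
Up to normalization, these are the spectral zeta function and the heat trace of the flat torus $\R^n/L^*$. Poisson summation gives $\Theta_L(1/t)=t^{n/2}\Theta_{L^*}(t)$, and Riemann's method then continues $\xi_L(s)=\pi^{-s}\Gamma(s)\zeta_L(s)$ meromorphically to $\C$:
\begin{equation}\label{eq:riemann}
\xi_L(s)=J_L(s)+J_{L^*}\Bigl(\frac n2-s\Bigr)-\frac1s-\frac1{n/2-s},
\qquad
J_L(s)=\int_1^\infty\bigl(\Theta_L(t)-1\bigr)t^{s-1}dt.
\end{equation}
In particular $\xi_L(s)=\xi_{L^*}(n/2-s)$. Formula \eqref{eq:riemann} shows that $\xi_L$ is positive for $s<0$ and for $s>n/2$, and that it tends to $-\infty$ at both ends of the \emph{critical interval} $(0,n/2)$. Apart from the negative integers, all real zeros of $\zeta_L$ therefore lie in this interval. Rescaling a lattice does not move the zeros, so the restriction to unit covolume is harmless.

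For $n=1$ the function $\zeta_L(s)$ is twice the Riemann zeta function at $2s$, and it is negative throughout the critical interval. In higher dimensions real zeros do occur. Bateman and Grosswald \cite{BG} showed this for sufficiently elongated planar lattices, and Stark \cite{Stark} proved that there are exactly two when the elongation is very large. Terras treated ternary forms \cite{Terras79}, and she showed that in high dimensions a vector whose squared length is at most a suitable multiple of $n$ forces a real zero \cite{Terras80}. The sign of $\zeta_L$ on the critical interval also enters the work of Sarnak and Str\"ombergsson \cite{SS} on lattices of least energy. S\"odergren \cite{Sodergren} proved that a random lattice has a zero there with probability tending to one as $n\to\infty$. To produce a zero it is enough to find one point at which $\zeta_L$ is positive. This leaves open a finer question: \emph{how many real zeros are there?}

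We study this question first for orthogonal lattices,
\begin{equation}\label{eq:orth}
L=\sqrt{a_1}\,\Z\times\cdots\times\sqrt{a_n}\,\Z,\qquad a_j>0,\qquad a_1\cdots a_n=1,
\end{equation}
which correspond to positive diagonal quadratic forms. Lim and Teo \cite{LT} proved that $\Z^n$ minimizes $\xi_L(s)$ among these lattices. They also proved that the set
\[
I_{n,+}=\{s\in(0,n/2):\ \zeta_{\Z^n}(s)>0\}
\]
is empty for $n\leq9$ and nonempty for $n\geq10$. Thus every orthogonal lattice of dimension $n\geq10$ has at least two zeros in the critical interval. After computing $I_{n,+}$ numerically for $10\leq n\leq21$, they conjectured that it is an interval centered at $n/4$ for all $n\geq10$. Our main result proves this conjecture, and it gives the same count for every choice of the coefficients $a_j$.

\begin{thm}[Orthogonal lattices]\label{th:orth}
Let $L$ be an orthogonal lattice of dimension $n\geq10$. Then $\zeta_L$ has exactly two zeros in $(0,n/2)$. They are simple, they lie on opposite sides of $n/4$, and in $(0,n/2)$ the function $\zeta_L$ is positive precisely between them. In particular, $I_{n,+}$ is an open interval centered at $n/4$.
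\end{thm}

For the cubic lattice the dimension can be made continuous. Put
\[
\theta(t)=\sum_{k\in\Z}e^{-\pi k^2t},
\]
and for real $d>0$ define
\begin{equation}\label{eq:xid}
\xi_d(s)=J_d(s)+J_d\Bigl(\frac d2-s\Bigr)-\frac1s-\frac1{d/2-s},
\qquad
J_d(s)=\int_1^\infty\bigl(\theta(t)^d-1\bigr)t^{s-1}dt,
\end{equation}
so that $\xi_n=\xi_{\Z^n}$. Up to normalization, this is the two-variable zeta function of $\mathbb Q$ studied by Lagarias and Rains \cite{LR}. Trav\v{e}nec and \v{S}amaj \cite{TS} followed its zeros numerically. They found that a pair of real zeros appears at $d=9.24555\ldots$ and approaches the ends of the critical interval as $d\to\infty$. We prove that there is only one such transition and that no other real zeros ever occur.

\begin{thm}[The critical dimension]\label{th:critical}
There is a number $d_*\in(9,10)$ with the following properties.
\begin{enumerate}
\item If $0<d<d_*$, then $\xi_d<0$ on $(0,d/2)$.
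\item If $d=d_*$, then the only real zero of $\xi_d$ is a double zero at $d/4$.
\item If $d>d_*$, then $\xi_d$ has exactly two real zeros, $s_d\in(0,d/4)$ and $d/2-s_d$. Both are simple, and $s_d$ is a strictly decreasing function of $d$.
\end{enumerate}
\end{thm}

Orthogonality can be replaced by a hypothesis of the kind used by Terras. Let $\lambda(L)$ denote the length of a shortest nonzero vector of $L$.

\begin{thm}[Lattices with a short vector]\label{th:short}
Let $L$ be a lattice of unit covolume and dimension $n\geq4$, with $\lambda(L)^2\leq n/(4\pi e)$. Then $\zeta_L(n/4)>0$, and $\zeta_L$ has exactly one zero in $(n/4,n/2)$, which is simple. If also $\lambda(L^*)^2\leq n/(4\pi e)$, then $\zeta_L$ has exactly two zeros in $(0,n/2)$, both simple.
\end{thm}

Our last result gives the rate at which the zeros of the cubic lattice approach the ends of the critical interval.

\begin{thm}\label{th:asymptotic}
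Let $V_d=\pi^{d/2}/\Gamma(d/2+1)$ be the volume of the unit ball in dimension $d$. Then
\[
s_d=\frac{V_d}{4}\Bigl(1+\mathcal O\bigl(d\,2^{-d/2}\bigr)\Bigr),\qquad d\to\infty.
\]
\end{thm}

\subsection{Structure of the paper}
Section \ref{s:signs} reduces the counting of zeros to the counting of sign changes of $\Theta_L(t)-1-t^{-n/2}$, and it shows that no lattice has more than one such sign change with $t\geq e$. The range $1\leq t\leq e$ is analyzed for the cubic lattice in \S\ref{s:cubic}, where we prove Theorem \ref{th:critical}. In \S\ref{s:orth} we use the logarithmic convexity of $\theta$ to pass to all orthogonal lattices and prove Theorem \ref{th:orth}. Theorem \ref{th:short} is proved in \S\ref{s:short} by a separate argument, and Theorem \ref{th:asymptotic} is proved in \S\ref{s:dimension}. The only numerical input consists of a few values of elementary expressions, which are listed in Appendix \ref{app:values}.

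\section{Theta functions and sign changes}\label{s:signs}

For a lattice $L\subset\R^n$ of unit covolume we set
\[
h_L(t)=\Theta_L(t)-1-t^{-n/2},\qquad
F_L(t)=t^{n/2}\bigl(\Theta_L(t)-1\bigr)=1+t^{n/2}h_L(t).
\]
Thus $h_L$ has the sign of $F_L-1$, and $F_L(t)\to0$ as $t\to\infty$. Poisson summation takes the form
\begin{equation}\label{eq:poisson}
h_L(1/t)=t^{n/2}h_{L^*}(t).
\end{equation}
We define $h_d$ and $F_d$ in the same way, with $\theta^d$ in place of $\Theta_L$ and $d$ in place of $n$. Then \eqref{eq:poisson} holds with $h_d$ on both sides. The next two lemmas use only \eqref{eq:riemann} and \eqref{eq:poisson}, so they also hold for $\xi_d$, with $h_L=h_{L^*}=h_d$. The first is a known representation; see \cite[\S2]{LR} and \cite[\S2]{TS} for the cubic case.

\begin{lem}\label{lem:mellin}
For $0<s<n/2$,
\[
\xi_L(s)=\int_0^\infty h_L(t)\,t^{s-1}dt.
\]
\end{lem}

\begin{proof}
The integral over $[1,\infty)$ equals $J_L(s)-1/(n/2-s)$. By \eqref{eq:poisson}, the integral over $(0,1]$ equals
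\[
\int_1^\infty h_{L^*}(t)\,t^{n/2-s-1}dt=J_{L^*}\Bigl(\frac n2-s\Bigr)-\frac1s.
\]
The sum of the two is the right side of \eqref{eq:riemann}.
\end{proof}

We say that $h_L$ \emph{crosses once} if there is a $T>1$ such that $h_L>0$ on $[1,T)$ and $h_L<0$ on $(T,\infty)$. The following is a case of Laguerre's extension of Descartes' rule of signs to integrals \cite[Part V, Chapter 1]{PS}. We include the standard proof.

\begin{lem}[Rule of signs]\label{lem:descartes}
Suppose that $h_L$ and $h_{L^*}$ both cross once. Then $\xi_L$ has at most two zeros in $(0,n/2)$, counted with multiplicity. If moreover $\xi_L(n/4)>0$, then it has one simple zero on each side of $n/4$, and in $(0,n/2)$ it is positive precisely between them.
\end{lem}

\begin{proof}
By \eqref{eq:poisson} there are $t_1<1<t_2$ such that $h_L$ is positive on $(t_1,t_2)$ and negative outside $[t_1,t_2]$. Since $h_L$ is bounded near $0$ and is $\mathcal O(t^{-n/2})$ at infinity, we may differentiate under the integral in Lemma \ref{lem:mellin}. This gives
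\[
\frac{d}{ds}\left[\Bigl(\frac{t_1}{t_2}\Bigr)^{s}\frac{d}{ds}\bigl(t_1^{-s}\xi_L(s)\bigr)\right]
=\int_0^\infty h_L(t)\,\log\frac t{t_1}\,\log\frac t{t_2}\,\Bigl(\frac t{t_2}\Bigr)^{s}\frac{dt}{t}<0
\]
for $0<s<n/2$. If $\xi_L$ had three zeros, counted with multiplicity, two applications of Rolle's theorem would give a zero of the left side. This proves the first assertion. The second follows because $\xi_L\to-\infty$ at both ends of the interval.
\end{proof}

To control the sign changes we look at the slope of $F_L$ at a zero of $h_L$. At such a point the total Gaussian weight of the nonzero vectors is prescribed. This bounds the weight of each single vector from above, and hence its length from below.

\begin{lem}\label{lem:slope}
Let $L$ be any lattice of unit covolume, and suppose that $h_L(t)=0$. Put
\[
p=2t^{n/2}e^{-\pi t\lambda(L)^2}.
\]
Then $p<1$. If $p<2(t/e)^{n/2}$, then $F_L'(t)<0$. In particular, $F_L'(t)<0$ if $t^n\geq e^n/4$.
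\end{lem}

\begin{proof}
Let $v$ run over the nonzero vectors of $L$ up to sign, and put $p_v=2t^{n/2}e^{-\pi t|v|^2}$. These positive numbers have sum $F_L(t)=1$, and the largest of them is $p$. Hence $p<1$. Moreover,
\[
tF_L'(t)=\frac n2-\sum_v p_v\,\pi t|v|^2
\leq\frac n2-\pi t\lambda(L)^2
=\log\frac{p}{2(t/e)^{n/2}},
\]
which proves the second assertion. The inequality $t^n\geq e^n/4$ is equivalent to $2(t/e)^{n/2}\geq1$.
\end{proof}

We need one more known fact: the function $x\mapsto\log\theta(e^x)$ is convex on $\R$. This is due to Montgomery \cite[Lemma 3]{Montgomery}; see also \cite{LT}. By Jensen's inequality it implies
\begin{equation}\label{eq:jensen}
\prod_{j=1}^k\theta(b_j)\geq\theta\bigl((b_1\cdots b_k)^{1/k}\bigr)^k,\qquad b_1,\dots,b_k>0.
\end{equation}

\section{The cubic lattice}\label{s:cubic}

Throughout this section $q=e^{-\pi t}$.

\subsection{Sign changes}
We begin with intervals on which $h_d$ is positive. The first is used in this section, and the other two are used in \S\ref{s:orth}.

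\begin{lem}\label{lem:positive}
We have $h_d(t)>0$ in each of the following cases:
\begin{enumerate}
\item $d\geq9$ and $1\leq t\leq d/(2\pi)$;
\item $d\geq10$ and $1\leq t\leq2.2$;
\item $d\geq11$ and $1\leq t\leq e$.
\end{enumerate}
\end{lem}

\begin{proof}
We must show that $F_d(t)>1$. Consider first $1\leq t\leq1.44$. Since $\theta>1+2q$, the binomial theorem gives $\theta^9-1>18q(1+8q)$. By the inequality of arithmetic and geometric means,
\[
1+8q=\tfrac14+\tfrac14+\tfrac14+\tfrac14+8q\geq\tfrac52\,q^{1/5}.
\]
For $t\geq1$ the quantity $F_d(t)$ increases with $d$. Hence, for $d\geq9$,
\[
F_d(t)\geq F_9(t)>H(t),\qquad H(t)=45\,t^{9/2}e^{-6\pi t/5}.
\]
The function $H$ is logarithmically concave, and both $H(1)$ and $H(1.44)$ exceed $1$ by Appendix \ref{app:values}. Thus $F_d>1$ on $[1,1.44]$ for all $d\geq9$.

For $t\geq1.44$ we use Bernoulli's inequality, which gives
\[
F_d(t)>G_d(t),\qquad G_d(t)=2d\,t^{d/2}e^{-\pi t}.
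\]
Here $G_d(t)$ increases with $d$. As a function of $t$ it is logarithmically concave, and it increases for $t\leq d/(2\pi)$. By Appendix \ref{app:values},
\[
G_9(1.44)>1,\qquad G_{10}(2.2)>1,\qquad G_{11}(e)>1.
\]
The first inequality shows that $G_d(1.44)>1$ for all $d\geq9$. Monotonicity in $t$ now gives (1). Logarithmic concavity on $[1.44,2.2]$ and on $[1.44,e]$ gives (2) and (3).
\end{proof}

\begin{prop}\label{prop:cubic}
For every real $d\geq9$, the function $h_d$ crosses once.
\end{prop}

\begin{proof}
Termwise differentiation gives $-\theta'>\pi(\theta-1)$. By the convexity of $x\mapsto x^d$,
\begin{equation}\label{eq:decay}
-(\theta^d)'>\pi d\,\theta^{d-1}(\theta-1)\geq\pi(\theta^d-1).
\end{equation}
Therefore $tF_d'/F_d<d/2-\pi t$, and $F_d$ decreases strictly to zero on $[d/(2\pi),\infty)$. On $[1,d/(2\pi)]$ we have $F_d>1$ by Lemma \ref{lem:positive}.
\end{proof}

\subsection{The critical dimension}
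It remains to determine the sign of the central value
\begin{equation}\label{eq:central}
\xi_d\Bigl(\frac d4\Bigr)=2J_d\Bigl(\frac d4\Bigr)-\frac8d.
\end{equation}
The signs for $d=9$ and $d=10$ were found in \cite{LT}. We give a short verification.

\begin{lem}\label{lem:central}
We have $\xi_9(9/4)<0<\xi_{10}(5/2)$.
\end{lem}

\begin{proof}
Write $t=1+u$ with $u\geq0$. From $\theta^{10}-1>20q$ and $t^{3/2}\geq1+\frac32u$ we obtain
\[
J_{10}\Bigl(\frac52\Bigr)>20e^{-\pi}\Bigl(\frac1\pi+\frac3{2\pi^2}\Bigr)>\frac25.
\]
For $d=9$, Taylor's formula gives $t^{5/4}\leq1+\frac54u+\frac5{32}u^2$. Hence
\[
\int_1^\infty e^{-bt}t^{5/4}dt\leq e^{-b}K(b),\qquad K(b)=\frac1b+\frac5{4b^2}+\frac5{16b^3}.
\]
Now $\theta^9-1=18q+\sum_{k\geq2}r_kq^k$ with $r_k\geq0$. Since $\theta(1)^9<2.11$ and $0.777<18e^{-\pi}<0.778$, we have $\sum_{k\geq2}r_ke^{-\pi k}<0.333$. As $K$ is decreasing,
\[
J_9\Bigl(\frac94\Bigr)<0.778\,K(\pi)+0.333\,K(2\pi)<0.42<\frac49.
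\]
Both assertions now follow from \eqref{eq:central}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:critical}]
The integral $J_d(s)$ is continuous and strictly increasing in each of $d$ and $s$. Hence the central value \eqref{eq:central} is a continuous, strictly increasing function of $d$. By Lemma \ref{lem:central} it vanishes at exactly one point $d_*$, and $9<d_*<10$. In the same way, \eqref{eq:xid} shows that
\begin{equation}\label{eq:monotone}
\xi_d(s)<\xi_{d'}(s),\qquad 0<s<\frac d2,\quad d<d'.
\end{equation}
Formula \eqref{eq:xid} also shows that $\xi_d$ has no real zeros outside $(0,d/2)$, and that $\xi_d(s)=\xi_d(d/2-s)$.

Let $d\geq9$. By Proposition \ref{prop:cubic} and Lemma \ref{lem:descartes}, $\xi_d$ has at most two real zeros, counted with multiplicity. If $d>d_*$, the same lemma gives the two simple zeros $s_d$ and $d/2-s_d$. For $d'>d$ we have $\xi_{d'}(s_d)>0$ by \eqref{eq:monotone}, so $s_{d'}<s_d$. This proves (3).

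If $d=d_*$, the zero at $d/4$ has even order by symmetry. It is therefore double and is the only real zero, which proves (2).

If $9\leq d<d_*$, then $\xi_d$ is negative at $d/4$ and just to the right of $0$. The number of its zeros in $(0,d/4)$, counted with multiplicity, is thus even. If it were positive, symmetry would give at least four zeros in all. So $\xi_d<0$ on $(0,d/2)$. The case $d<9$ follows from the case $d=9$ and \eqref{eq:monotone}, and this proves (1).
\end{proof}

\section{Orthogonal lattices}\label{s:orth}

Let $L$ be as in \eqref{eq:orth}. Then $\Theta_L(t)=\prod_j\theta(ta_j)$, so \eqref{eq:jensen} gives
\begin{equation}\label{eq:compare}
h_L(t)\geq h_n(t),\qquad t>0.
\end{equation}
Thus $h_L$ has no zeros where $h_n$ is positive. For $n\geq11$ this already places every zero with $t\geq1$ in the range covered by the last assertion of Lemma \ref{lem:slope}. For $n=10$ a short interval remains. On it we use \eqref{eq:jensen} a second time, to show that the shortest vectors cannot carry too much of the weight.

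\begin{prop}\label{prop:orth}
If $L$ is an orthogonal lattice of unit covolume and dimension $n\geq10$, then $h_L$ crosses once.
\end{prop}

\begin{proof}
By \eqref{eq:compare} and Lemma \ref{lem:positive} we have $F_L(1)>1$, while $F_L(t)\to0$ as $t\to\infty$. It is therefore enough to prove that $F_L'(t)<0$ at every $t>1$ with $F_L(t)=1$. Fix such a $t$.

If $n\geq11$, then \eqref{eq:compare} and Lemma \ref{lem:positive}(3) give $t>e$, and Lemma \ref{lem:slope} applies.

Let $n=10$. By \eqref{eq:compare} and Lemma \ref{lem:positive}(2) we have $t>2.2$. By Lemma \ref{lem:slope} we may assume that $t^{10}<e^{10}/4$. Order the coefficients so that $a_1$ is the smallest. Then $\lambda(L)^2=a_1$, and the number $p=2t^5e^{-\pi ta_1}$ of Lemma \ref{lem:slope} is less than $1$. Hence
\[
ta_1>\frac{\log(2\cdot2.2^5)}{\pi}>1.47.
\]
Since $a_1\cdots a_{10}=1$, it follows that
\[
\prod_{j=2}^{10}(ta_j)=\frac{t^{10}}{ta_1}<\frac{e^{10}}{4\cdot1.47}<2.5^9.
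\]
As $\theta$ is decreasing, \eqref{eq:jensen} yields
\[
\prod_{j=2}^{10}\theta(ta_j)-1>\theta(2.5)^9-1>18e^{-5\pi/2}.
\]
In the sum defining $F_L(t)$ we now keep only the two vectors $\pm(\sqrt{a_1},0,\dots,0)$ and the nonzero vectors whose first coordinate vanishes. This gives
\[
1=F_L(t)>p+2.2^5\cdot18e^{-5\pi/2}>p+\frac13.
\]
Consequently $p<\frac23<2(2.2/e)^5<2(t/e)^5$, and $F_L'(t)<0$ by Lemma \ref{lem:slope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:orth}]
We may assume that $L$ has unit covolume. The dual lattice is also orthogonal, with coefficients $1/a_j$. By Proposition \ref{prop:orth}, both $h_L$ and $h_{L^*}$ cross once. By \eqref{eq:compare} and Lemma \ref{lem:mellin},
\[
\xi_L(n/4)\geq\xi_n(n/4)>0,
\]
where the last inequality holds because $n>d_*$. Lemma \ref{lem:descartes} now gives the assertions for $\xi_L$. They carry over to $\zeta_L$, since $\pi^{-s}\Gamma(s)$ is positive for $s>0$. For the cubic lattice we obtain $I_{n,+}=(s_n,n/2-s_n)$.
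\end{proof}

The bound $n\geq10$ in Theorem \ref{th:orth} is optimal, because $\zeta_{\Z^n}$ has no zero in the critical interval for $n\leq9$. Sufficiently elongated orthogonal lattices of dimension $2\leq n\leq9$ do have such zeros \cite{LT}. Our argument does not bound their number for all shapes, but we expect the following.

\begin{conjecture}
For every orthogonal lattice $L$ of dimension $2\leq n\leq9$, the function $\zeta_L$ has at most two zeros in $(0,n/2)$, counted with multiplicity.
\end{conjecture}

\section{Lattices with a short vector}\label{s:short}

For a general lattice the comparison \eqref{eq:compare} is not available, so we work directly with \eqref{eq:riemann}. As in \cite{Terras80}, the contribution of the shortest vectors makes $J_L(s)$ large. A zero can then occur only near the pole at $n/2$, and we show that there the pole determines the sign of the derivative.

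\begin{lem}\label{lem:J}
Let $c=\pi\lambda(L)^2$, let $s\geq1$, and put $\rho=s/(ec)$. Then
\[
sJ_L(s)>5\rho^s-2,\qquad J_L'(s)\leq J_L(s)\log(1+e\rho).
\]
\end{lem}

\begin{proof}
Keeping only one pair of shortest vectors, we get
\[
J_L(s)>2\int_1^\infty e^{-ct}t^{s-1}dt>2c^{-s}\Gamma(s)-\frac2s.
\]
Stirling's inequality gives $s\Gamma(s)\geq\sqrt{2\pi s}\,(s/e)^s$, and $2\sqrt{2\pi}>5$. This proves the first estimate.

For the second, put $E_b(s)=\int_1^\infty e^{-bt}t^{s-1}dt$ for $b\geq c$. Since $s\geq1$, we have $E_b(s)\geq e^{-b}/b$. Integration by parts then gives
\[
E_b(s+1)=\frac{e^{-b}}b+\frac sb\,E_b(s)\leq\Bigl(1+\frac sc\Bigr)E_b(s).
\]
We sum this over $b=\pi|v|^2$ with $v\in L\setminus\{0\}$ and obtain $J_L(s+1)\leq(1+e\rho)J_L(s)$. Now consider the probability measure $(\Theta_L(t)-1)t^{s-1}dt/J_L(s)$ on $[1,\infty)$. The mean of $\log t$ is $J_L'(s)/J_L(s)$, and the mean of $t$ is $J_L(s+1)/J_L(s)$. The estimate follows from Jensen's inequality.
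\end{proof}

\begin{proof}[Proof of Theorem \ref{th:short}]
By hypothesis $c\leq n/(4e)$. For $s\geq n/4$ we therefore have $s\geq1$ and $\rho\geq4s/n\geq1$. At $s=n/4$, Lemma \ref{lem:J} gives $J_L(s)>3/s$. Hence $\xi_L(n/4)>0$ by \eqref{eq:riemann}, and $\xi_L$ has a zero in $(n/4,n/2)$.

Let $s$ be any such zero, and put $w=n/2-s$. By \eqref{eq:riemann},
\begin{equation}\label{eq:Jzero}
J_L(s)<\frac1s+\frac1w.
\end{equation}
Together with Lemma \ref{lem:J}, this gives $s/w>5\rho^s-3\geq2$. It follows that
\[
\rho\geq\frac{4s}n=\frac{2s}{s+w}>\frac43.
\]
For $\rho\geq\frac43$ we have $\log(1+e\rho)<5(\rho-1)$. Indeed, this holds at $\rho=\frac43$, and the left side has derivative less than $1$. Using Bernoulli's inequality $\rho^s\geq1+s(\rho-1)$, we deduce that
\begin{equation}\label{eq:gap}
\frac1w-\frac1s>\frac{5\rho^s-4}{s}>5(\rho-1)>\log(1+e\rho).
\end{equation}
We now differentiate \eqref{eq:riemann}. Since $J_{L^*}'(w)>0$, Lemma \ref{lem:J}, \eqref{eq:Jzero} and \eqref{eq:gap} give
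\begin{align*}
\xi_L'(s)&=J_L'(s)-J_{L^*}'(w)+\frac1{s^2}-\frac1{w^2}\\
&<\Bigl(\frac1s+\frac1w\Bigr)\Bigl[\log(1+e\rho)-\Bigl(\frac1w-\frac1s\Bigr)\Bigr]<0.
\end{align*}
Thus $\xi_L$ has negative derivative at each of its zeros in $(n/4,n/2)$. There is consequently exactly one, and it is simple. The last assertion follows by applying this to $L^*$ and using $\xi_L(s)=\xi_{L^*}(n/2-s)$.
\end{proof}

\begin{example}
After rescaling to unit covolume, the root lattices $A_n$ and $D_n$ with $n\geq4$, and their duals, all satisfy $\lambda^2<2$. Since $8\pi e<69$, the zeta function of each of them has exactly two zeros in the critical interval when $n\geq69$. The same holds for every integral unimodular lattice of dimension $n\geq69$ that contains a vector of squared length $1$ or $2$. The Barnes--Wall lattice of dimension $n=2^k$, rescaled to unit covolume, is isometric to its dual and has $\lambda^2=\sqrt{n/2}$. It satisfies both hypotheses of Theorem \ref{th:short} for all $k\geq10$. We refer to \cite{CS} for these lattices.
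\end{example}

\section{The zeros in large dimension}\label{s:dimension}

When $d$ is large, the position of $s_d$ is determined by a balance between the pole at $s=0$ and the first term $2d\,e^{-\pi t}$ of $\theta^d-1$.

\begin{proof}[Proof of Theorem \ref{th:asymptotic}]
Let $d$ be large, let $d/2-1\leq\sigma\leq d/2$, and write $q=e^{-\pi t}$. All implied constants below are absolute. For $t\geq\log d$ we have $dq\leq1$ and $\theta=1+2q+\mathcal O(q^4)$, so
\[
\theta^d-1-2dq=\mathcal O(d^2q^2).
\]
For $1\leq t\leq\log d$ the same difference lies between $0$ and $\theta(1)^d$. Also $\int_0^12dq\,t^{\sigma-1}dt\leq2d/\sigma=\mathcal O(1)$. Integration therefore gives
\[
J_d(\sigma)=2d\,\pi^{-\sigma}\Gamma(\sigma)
+\mathcal O\bigl(d^2(2\pi)^{-\sigma}\Gamma(\sigma)\bigr)
+\mathcal O\bigl(\theta(1)^d(\log d)^{d/2}\bigr).
\]
By Stirling's formula, $\pi^{-\sigma}\Gamma(\sigma)=\exp\bigl(\frac d2\log d+\mathcal O(d)\bigr)$, whereas the last error term is at most $\exp(\mathcal O(d\log\log d))$. Hence
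\begin{equation}\label{eq:Jasymptotic}
J_d(\sigma)=2d\,\pi^{-\sigma}\Gamma(\sigma)\Bigl(1+\mathcal O\bigl(d\,2^{-d/2}\bigr)\Bigr).
\end{equation}
Taking $\sigma=d/2-1$, we see from \eqref{eq:xid} that $\xi_d(1)>0$. Thus $s_d<1$.

By \eqref{eq:decay}, the function $(\theta^d-1)e^{\pi t}$ is decreasing, so $J_d(s_d)\leq J_d(1)\leq\theta(1)^d/\pi$. With $\sigma=d/2-s_d$, the equation $\xi_d(s_d)=0$ and \eqref{eq:Jasymptotic} now give
\[
\frac1{s_d}=J_d(\sigma)+J_d(s_d)-\frac1\sigma
=2d\,\pi^{-\sigma}\Gamma(\sigma)\Bigl(1+\mathcal O\bigl(d\,2^{-d/2}\bigr)\Bigr).
\]
In particular $s_d=\exp\bigl(-\frac d2\log d+\mathcal O(d)\bigr)$. Replacing $\sigma$ by $d/2$ changes $\pi^{-\sigma}\Gamma(\sigma)$ by a factor $1+\mathcal O(s_d\log d)$, which is absorbed by the error term. Since $2d\,\pi^{-d/2}\Gamma(d/2)=4/V_d$, the theorem follows.
\end{proof}

The approximation is already close in moderate dimensions: $V_{20}/4=0.00645\ldots$, and the value of $s_{20}$ tabulated in \cite{LT} is $0.0064$. For a general orthogonal lattice of dimension $n\geq10$ we have $\xi_L\geq\xi_n$ on the critical interval. Its two zeros therefore lie in $(0,s_n]$ and $[n/2-s_n,n/2)$. Hence, uniformly in the shape of the lattice, they lie within $(1+o(1))V_n/4$ of the ends of the interval.

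\appendix

\section{Numerical values}\label{app:values}

The table lists the evaluations used in the proofs. The functions $H$ and $G_d$ are defined in the proof of Lemma \ref{lem:positive}, and $K$ is defined in the proof of Lemma \ref{lem:central}. For the bound on $\theta(1)^9$ we use
\[
\theta(1)\leq1+2e^{-\pi}+\frac{2e^{-4\pi}}{1-e^{-\pi}}<1.0865.
\]
\[
\begin{array}{lll}
\toprule
\text{Expression} & \text{Lies in} & \text{Used in}\\
\midrule
H(1) & (1.037,\ 1.038) & \text{Lemma \ref{lem:positive}}\\
H(1.44) & (1.018,\ 1.020) & \text{Lemma \ref{lem:positive}}\\
G_9(1.44) & (1.007,\ 1.008) & \text{Lemma \ref{lem:positive}}\\
G_{10}(2.2) & (1.026,\ 1.028) & \text{Lemma \ref{lem:positive}}\\
G_{11}(e) & (1.052,\ 1.053) & \text{Lemma \ref{lem:positive}}\\
20e^{-\pi}\bigl(\pi^{-1}+\tfrac32\pi^{-2}\bigr) & (0.406,\ 0.407) & \text{Lemma \ref{lem:central}}\\
1.0865^9 & (2.109,\ 2.110) & \text{Lemma \ref{lem:central}}\\
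18e^{-\pi} & (0.777,\ 0.778) & \text{Lemma \ref{lem:central}}\\
K(\pi) & (0.454,\ 0.456) & \text{Lemma \ref{lem:central}}\\
K(2\pi) & (0.191,\ 0.193) & \text{Lemma \ref{lem:central}}\\
\pi^{-1}\log(2\cdot2.2^5) & (1.475,\ 1.476) & \text{Proposition \ref{prop:orth}}\\
e^{10}/(4\cdot1.47) & (3745,\ 3747) & \text{Proposition \ref{prop:orth}}\\
2.5^9 & (3814,\ 3815) & \text{Proposition \ref{prop:orth}}\\
2.2^5\cdot18e^{-5\pi/2} & (0.359,\ 0.361) & \text{Proposition \ref{prop:orth}}\\
2(2.2/e)^5 & (0.694,\ 0.695) & \text{Proposition \ref{prop:orth}}\\
\log(1+4e/3) & (1.531,\ 1.532) & \text{Theorem \ref{th:short}}\\
\bottomrule
\end{array}
\]

\end{document}
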